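\documentclass[conference, 10pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\usepackage{amsthm}
\usepackage{cite}

\newtheorem{claim}{Claim}[section]
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[claim]{Proposition}
\newtheorem{definition}[claim]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[claim]{Remark}

\def\<{\langle}
\def\>{\rangle}
\def\eps{{\varepsilon}}
\def\sT{{\sf T}}
\def\sF{{\sf F}}
\def\E{{\mathbb E}}
\def\reals{\mathbb{R}}
\def\normal{{\sf N}}
\def\Ber{{\sf Ber}}
\def\cB{{\cal B}}
\def\cD{{\cal D}}
\def\cH{{\cal H}}
\def\cL{{\cal L}}
\def\cP{{\cal P}}
\def\cT{{\cal T}}
\def\md{{\mathrm{d}}}
\def\hX{\widehat{X}}
\def\oP{\overline{P}}
\def\tM{\widetilde{M}}
\def\mse{{\sf mse}}
\def\Mmmse{{\sf M\text{-}mmse}}
\def\Smmse{{\sf S\text{-}mmse}}
\newcommand\norm[1]{\lVert{#1}\rVert}
\newcommand\myeqref[1]{{Eq.\,\eqref{#1}}}

\title{Gibbs Sampling is Strictly Suboptimal\\ for Sparse PCA}
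\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the estimation of a sparse rank-one matrix in Gaussian noise. If the
signal is sparse enough, the error of Approximate Message Passing (AMP) drops
discontinuously at a signal-to-noise ratio $\lambda_*$, and is optimal beyond it.
Statistical physics predicts that sampling algorithms miss this threshold. We prove
the prediction for worst-case initializations. For every signal density at which
the drop occurs, there is an interval above $\lambda_*$ on which every local
reversible Markov chain, at every temperature and sparsity level, has a trap. The
chain stays there for an exponential time, and estimates the signal no better than
AMP does \emph{before} the drop. For the exact posterior at small density $\eps$,
a trap persists up to signal-to-noise ratio $e^{c/\eps}$, whereas AMP needs only
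order $\eps^{-2}$. The proof rests on a monotonicity property of the Parisi equation.
\end{abstract}

\section{Introduction}
Let $x\in\{0,1\}^n$ have independent $\Ber(\eps)$ coordinates, and let $Z$ be an
independent symmetric matrix with $(Z_{ij})_{i\le j}$ i.i.d.\ $\normal(0,1)$. In the
\emph{spiked Wigner} model of sparse PCA one observes
\begin{align}
  Y_\lambda=\sqrt{\frac{\lambda}{n}}\,xx^\sT+Z \label{eqn:model}
\end{align}
and estimates $X=xx^\sT$. The parameters $\eps\in(0,1)$ and $\lambda>0$ stay fixed as
$n\to\infty$. We judge an estimator $\hX$ by
\begin{align*}
  \mse(\hX,\lambda)\equiv\frac{1}{n^2}\E\big\{\norm{\hX-X}_F^2\big\},
\end{align*}
and write $\Mmmse(\lambda)$ for the limit of the smallest such error.

Both this limit and the error of approximate message passing (AMP) are governed by a
scalar problem. For independent $X_0\sim\Ber(\eps)$ and $N\sim\normal(0,1)$, put
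\begin{align*}
  \sF(\gamma)\equiv\E\big\{\E\{X_0\,|\,\sqrt{\gamma}X_0+N\}^2\big\}
  =\eps-\Smmse(X_0,\gamma),
\end{align*}
where $\Smmse$ is the scalar minimum mean squared error. Consider the equation
\begin{align}
  \gamma=\lambda\,\sF(\gamma).\label{eqn:fixedpt}
\end{align}
Deshpande and Montanari \cite{DM14} showed that AMP has limiting error
$\eps^2-\sF(\gamma)^2$, with $\gamma$ the smallest solution. They proved that this is
optimal for those $\eps$ at which the solution is unique for all $\lambda$.

We treat all the other values of $\eps$. For these, let $\lambda_*$ be the largest
$\lambda$ at which \myeqref{eqn:fixedpt} has several solutions. The error of AMP
jumps down at $\lambda_*$ and equals $\Mmmse(\lambda)$ for all $\lambda>\lambda_*$.
The posterior expectation is thus easy to approximate above $\lambda_*$. The standard
statistical tool for that task is Markov chain Monte Carlo, and we ask whether it has
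the same threshold. It does not.

\begin{theorem}\label{thm:intro}
Suppose that \myeqref{eqn:fixedpt} has several solutions for some $\lambda$. There is
a $\delta>0$ such that the following holds for
$\lambda\in(\lambda_*,\lambda_*+\delta)$. Glauber dynamics for the posterior of $x$
has mixing time $e^{\Omega(n)}$ with high probability. From a suitable initial
distribution, its time average $\hX$ over any $e^{o(n)}$ steps satisfies
\begin{align*}
  \liminf_{n\to\infty}\mse(\hX,\lambda)>\Mmmse(\lambda).
\end{align*}
\end{theorem}

Three comments follow.
\begin{remark}
Tuning the sampler does not help. Theorem \ref{thm:main} below gives a single $\delta$
that works for every temperature, every assumed sparsity and every local reversible
update rule.
\end{remark}
\begin{remark}
Numerically, the hypothesis holds for $\eps$ below about $0.04$ \cite{LKZ15}. It holds
for all small $\eps$ because $\sF(1)\le e\eps^2/(1-\eps)$ and
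$\sF(\gamma)\ge\eps-e^{-\gamma/8}$, so that $\gamma/\sF(\gamma)$ is not monotone.
\end{remark}
\begin{remark}
Our initial distribution is the target measure conditioned on a small overlap with
$x$. We prove nothing about chains started independently of the data, for which
failure is also predicted. Nor do we decide whether some polynomial-time algorithm
beats AMP below $\lambda_*$.
\end{remark}

\subsection*{Background and Motivation}
The limit $\Mmmse(\lambda)$ is now known for every $\eps$ \cite{BDM16,LM19}. When
\myeqref{eqn:fixedpt} has several solutions, there is a \emph{hard phase} in which
AMP is worse than the Bayes estimator. Low-degree polynomials do no better than AMP
there \cite{MW25}, even at degree $o(n)$ when the fixed point is stable \cite{FJSW26}.

The usual explanation is a free energy barrier. The replica-symmetric potential has a
local maximum at low overlap, and this maximum disappears exactly at $\lambda_*$. One
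might conclude that a Markov chain is free to move as soon as AMP is. Antenucci,
Franz, Urbani and Zdeborov\'a \cite{AFUZ19} argued otherwise. A nonrigorous
calculation with broken replica symmetry, for a closely related sparse prior, led them
to the following picture:
\begin{LaTeXdescription}
\item[In the hard phase:] the low-overlap region of the posterior is glassy.
\item[Just above $\lambda_*$:] the glassy states survive. AMP ignores them, but they
should stop any algorithm that tries to sample the posterior.
\end{LaTeXdescription}
Dynamical mean-field computations \cite{SBC20} and simulations \cite{ART23} support
this picture in other models. We prove that the barrier does survive, at every $\eps$
for which AMP has a jump. In particular, monotonicity of the quenched Franz--Parisi
potential \cite{FP95} never locates $\lambda_*$ correctly for the measures we consider.

\subsection*{Other related work}
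The closest rigorous work is by Gamarnik, Jagannath and Sen \cite{GJS21}. They derived
a Parisi formula for the present model, and used it to exhibit an overlap gap and slow
local chains for small $\eps$ and for $\lambda$ far below $\lambda_*$. We use the same
formula. The passage from a free energy well to a hitting time bound is standard
\cite{BGJ20,BWZ20}.

Markov chains are known to lag behind other algorithms in several problems with
sublinear sparsity or with tensor data \cite{BGJ20,GZ24,CMZ23,CSZ24}. There the gap is
a power of $n$. Here all parameters are constants and $\eps$ may be arbitrarily close
to its critical value, so no loss can be afforded in the analysis. On the positive
side, Glauber dynamics achieves weak recovery in a spiked model with no hard phase
\cite{LMRRW24}, and modified chains match the best known rates for planted clique and
tensor PCA \cite{GJX23,DS26}. The \emph{annealed} Franz--Parisi potential is related to
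low-degree bounds in \cite{TWZ26}.

Our comparison of a fixed point equation with Bayes state evolution follows an idea of
Celentano and Montanari \cite{CM22} for convex regression. The new step is to show
that the scalar denoiser produced by a Gibbs measure stays uniformly away from the
Bayes denoiser at the point where AMP has no room to spare.

\subsection*{Organization}
Section \ref{sec:main} defines the samplers, states the results and introduces the
Parisi functional. Section \ref{sec:proof} proves Theorem \ref{thm:main} and deduces
Theorem \ref{thm:intro}. Section \ref{sec:sparse} treats small $\eps$.

\section{Algorithms and main results}\label{sec:main}
\subsection{Gibbs samplers}
For $\sigma,\sigma'\in\{0,1\}^n$ let $|\sigma|=\sum_i\sigma_i$ and
\begin{align*}
  s(\sigma)=\frac{|\sigma|}{n},\quad m(\sigma)=\frac{\<\sigma,x\>}{n},\quad
  R(\sigma,\sigma')=\frac{\<\sigma,\sigma'\>}{n}.
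\end{align*}
Given an inverse temperature $\beta>0$, define
\begin{align*}
  \cH_\beta(\sigma)=\sum_{i\le j}\Big(\frac{\beta}{\sqrt n}(Y_\lambda)_{ij}
  -\frac{\beta^2}{2n}\Big)\sigma_i\sigma_j .
\end{align*}
A \emph{Gibbs measure} is a probability measure $\pi$ proportional to one of the
following weights, with parameters independent of $n$:
\begin{align*}
  \text{(I)}\quad & w(\sigma)=e^{\cH_\beta(\sigma)+a|\sigma|}, && a\in\reals,\\
  \text{(II)}\quad & w(\sigma)=e^{\cH_\beta(\sigma)}\,
  {\bf 1}\{|\sigma|=\lfloor sn\rfloor\}, && s\in(0,1).
\end{align*}
Type (I) is the posterior of a statistician who assumes signal-to-noise ratio $\beta^2$
and density $1/(1+e^{-a})$. The true posterior has $\beta=\sqrt\lambda$ and
$a=\log(\eps/(1-\eps))$. Type (II) rewards principal submatrices of a fixed size that
have a large sum. Taking $s>\eps$ is the overparametrization studied in \cite{GZ24}.

A \emph{Gibbs sampler} for $\pi$ is a Markov chain $(\sigma^t)_{t\ge0}$ that is
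reversible for $\pi$ and changes at most $k_n=o(n)$ coordinates in a step. Its kernel
may depend on $Y_\lambda$ in any way. This covers Glauber, Metropolis, swap and block
updates. After $T$ steps it outputs
\begin{align*}
  \hX=\frac{b}{T}\sum_{t=1}^T\sigma^t(\sigma^t)^\sT ,
\end{align*}
where $b>0$ is a constant that the user may choose.

\begin{definition}\label{def:trap}
A Gibbs measure $\pi$ has a \emph{trap with error $E$} if there are constants
$m_*,c>0$ with the following property. Let $\cT=\{\sigma: m(\sigma)\le m_*\}$. Every
Gibbs sampler started from $\pi(\,\cdot\,|\cT)$ stays in $\cT$ for $e^{cn}$ steps with
probability tending to one. Moreover, for every $b$ and every $T=T(n)\le e^{cn}$,
\begin{align*}
  \liminf_{n\to\infty}\mse(\hX,\lambda)\ge E.
\end{align*}
\end{definition}

\subsection{State evolution}
The function $\sF$ increases from $\eps^2$ to $\eps$. It is analytic on $(0,\infty)$,
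and its derivative is the expected squared posterior variance \cite{GWSV11}. Hence
$0<\sF'(\gamma)\le\Smmse(X_0,\gamma)\le e^{-\gamma/8}$. It follows that
$\Lambda(\gamma)=\gamma/\sF(\gamma)$ has positive derivative near $0$ and near
$\infty$, and has finitely many critical points.

The solutions of \myeqref{eqn:fixedpt} are those of $\Lambda(\gamma)=\lambda$. So there
are several for some $\lambda$ exactly when $\Lambda$ has a local maximum, and
$\lambda_*$ is then its largest value at a local maximum. Let $\gamma_*<\gamma^+$ be the
smallest and largest solutions at $\lambda=\lambda_*$. We have $\Lambda\le\lambda_*$ on
$[0,\gamma^+]$, since otherwise there would be a higher local maximum. Therefore
\begin{align}
  \sF(\gamma)>\gamma/\lambda_*\quad\text{for all $\gamma>\gamma_*$ close to $\gamma_*$}.
  \label{eqn:spinodal}
\end{align}
For $\lambda>\lambda_*$ the solution $\gamma$ is unique and exceeds $\gamma^+$. By
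\cite{DM14,BDM16,LM19}, AMP then attains
\begin{align}
  \Mmmse(\lambda)=\eps^2-\sF(\gamma)^2<\eps^2-\sF(\gamma^+)^2.\label{eqn:amp}
\end{align}
At $\lambda=\lambda_*$, just before the jump, its error is $\eps^2-\sF(\gamma_*)^2$.

\subsection{Main results}
\begin{theorem}\label{thm:main}
Suppose that \myeqref{eqn:fixedpt} has several solutions for some $\lambda$. There is a
$\delta>0$, depending only on $\eps$, such that for every $\lambda<\lambda_*+\delta$,
every Gibbs measure of type (I) or (II) has a trap with error $\eps^2-\sF(\gamma_*)^2$.
\end{theorem}
By \myeqref{eqn:amp}, a trapped sampler loses at least
$\sF(\gamma^+)^2-\sF(\gamma_*)^2>0$ to AMP throughout $(\lambda_*,\lambda_*+\delta)$.
For the true posterior and small $\eps$, the separation is far wider.

\begin{theorem}\label{thm:sparse}
Let $1\le\log\lambda\le 1/(200\eps)$. Then the posterior of $x$ has a trap with error
$\eps^2-55\eps^4$, while the limiting error of AMP is at most $3/\lambda$.
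\end{theorem}
The zero estimator has error $\eps^2$. So for $\eps^{-2}\ll\lambda\le e^{1/(200\eps)}$,
AMP recovers almost all of the signal and the trapped sampler almost none of it.

\subsection{The Parisi functional}
We now introduce the scalar objects that describe a Gibbs measure. Put $Q=\beta^2$.
Identify a probability measure $\zeta$ on $[0,Q]$ with its distribution function
$\zeta(r)$, and let $\Psi=\Psi_\zeta$ solve
\begin{align}
  &\partial_r\Psi+\tfrac12\big(\Psi''+\zeta(r)\,(\Psi')^2\big)=0,\label{eqn:pde}\\
  &\Psi(Q,y)=\log(1+e^{y-Q/2}).\nonumber
\end{align}
Primes on functions of $(r,y)$ denote derivatives in $y$. Write $u=\Psi'$ and
$v=\Psi''$. Where $\zeta=1$ up to time $Q$, the solution is $\log(1+e^{y-r/2})$. Thus
enlarging $Q$ does not change $\Psi_\zeta$. Define
\begin{align*}
  \cP(\zeta,h,a)&=\E\,\Psi_\zeta(0,hX_0+a)+\frac{1}{4\beta^2}\int r^2\,\zeta(\md r),\\
  P(h,a)&=\min_\zeta\cP(\zeta,h,a).
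\end{align*}
This form of the functional, with a self-overlap correction, appears in
\cite{Mou22,Che23}. For a Brownian motion $B$ independent of $X_0$, let
\begin{align*}
  \md V_r=\zeta(r)u(r,V_r)\,\md r+\md B_r,\qquad V_0=hX_0+a,
\end{align*}
and set $M_r=u(r,V_r)$.

With $A(r)=\int_r^Q\zeta$, the substitution
\begin{align*}
  \Psi=\widetilde\Psi\Big(r,\frac y2+\frac{A-Q}{4}\Big)+\frac y2-\frac Q4+\frac A8+\log2
\end{align*}
turns \myeqref{eqn:pde} into the usual Parisi equation with terminal value $\log\cosh$.
We can therefore use the following known facts \cite{AC15a,AC15b,JT16,JT17}.

(P1) All $y$-derivatives of $\Psi$ are bounded and continuous, $v>0$, and $u(r,\cdot)$
increases from $0$ to $1$. Weak convergence of $\zeta$ implies uniform convergence of
$\Psi$ and of these derivatives.

(P2) $\md M_r=v(r,V_r)\,\md B_r$. Further, $\Psi(0,y)$ is the maximum of
\begin{align*}
  \E\Big\{\Psi\Big(Q,y+\int_0^Q\!\zeta\alpha\,\md r+B_Q\Big)
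  -\frac12\int_0^Q\!\zeta\alpha^2\,\md r\Big\}
\end{align*}
over bounded progressively measurable $\alpha$. It is attained by $\alpha=M$, started
from $V_0=y$.

(P3) The derivative of $\cP$ at $\zeta$ in the direction $\widetilde\zeta-\zeta$ is
$\frac12\int_0^Q(\widetilde\zeta-\zeta)\Gamma\,\md r$, where
$\Gamma(r)=\E\{M_r^2\}-r/\beta^2$.

The next lemma collects the properties of the minimizer. Its proof, in Section
\ref{subsec:min}, uses the methods of these references.
\begin{lemma}\label{lem:min}
The minimizer $\zeta$ is unique. The function $P$ is strictly convex and $C^1$, and its
gradient $(m,s)$ satisfies $m=\E\{X_0M_r\}$ and $s=\E\{M_r\}$ for every $r$. The
support of $\zeta$ lies in $(0,\beta^2s]$. Its smallest point $r_0$ is continuous in
$(h,a)$, and
\begin{align}
  \Gamma(r_0)=0,\qquad\int_{r_0}^r\Gamma\le0\quad\text{for }r\in[r_0,Q].\label{eqn:foc}
\end{align}
\end{lemma}
We put $q=r_0/\beta^2=\E\{M_{r_0}^2\}$. Note that $V_{r_0}=hX_0+a+B_{r_0}$ is the output
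of a Gaussian channel. Its signal-to-noise ratio is
\begin{align*}
  \gamma=h^2/(\beta^2q),
\end{align*}
and $M_{r_0}$ is a denoiser for this channel.

Finally we attach a curve of parameters to a Gibbs measure. For type (I) let $a(h)=a$.
For type (II) let $a(h)$ be the minimizer of $a\mapsto P(h,a)-as$. This function is
strictly convex, and it is coercive because $P(h,a)-\E(hX_0+a)_+$ is bounded. So $a(h)$
is continuous, and so are the values $m(h)$, $q(h)$, $\gamma(h)$ of $m,q,\gamma$ at
$(h,a(h))$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
The argument has two parts. The first gives a scalar criterion for a trap. The second
shows that no Gibbs measure denoises efficiently at $\gamma_*$.

\begin{proposition}\label{prop:trap}
Let $\pi$ be a Gibbs measure, and suppose that $\beta\sqrt\lambda\,m(h_*)<h_*$ for some
$h_*>0$. Then $\pi$ has a trap with error $\eps^2-\rho^2$, where
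\begin{align*}
  \rho=\max_{0\le h\le h_*}\frac{m(h)^2}{q(h)}.
\end{align*}
\end{proposition}

\begin{proposition}\label{prop:gap}
For all $\beta>0$, $h\ge0$ and $a\in\reals$ we have $m^2/q\le\sF(\gamma)$. Under the
hypothesis of Theorem \ref{thm:main} there is a $\kappa>0$, depending only on $\eps$,
such that
\begin{align*}
  m^2/q\le(1-\kappa)\,\sF(\gamma_*)\qquad\text{whenever }\gamma=\gamma_*.
\end{align*}
\end{proposition}

We prove these in Sections \ref{subsec:trap} and \ref{subsec:gap}, and first derive
the theorem from them. We have $\gamma(0)=0$ and $\gamma(h)\ge h^2/\beta^2$. Hence
there is a smallest $h_*>0$ with $\gamma(h_*)=\gamma_*$. Since
$\sF(\gamma_*)=\gamma_*/\lambda_*$, Proposition \ref{prop:gap} gives
\begin{align*}
  \beta^2\lambda\,m(h_*)^2\le(1-\kappa)\frac{\lambda}{\lambda_*}\beta^2q(h_*)\gamma_*
  =(1-\kappa)\frac{\lambda}{\lambda_*}h_*^2.
\end{align*}
This is less than $h_*^2$ if $\lambda<(1+\kappa)\lambda_*$. On $[0,h_*]$ we have
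$\gamma(h)\le\gamma_*$, so $\rho\le\sF(\gamma_*)$. Proposition \ref{prop:trap} now
yields Theorem \ref{thm:main} with $\delta=\kappa\lambda_*$. \qedsymbol

\subsection{Proof of Lemma \ref{lem:min}}\label{subsec:min}
For a fixed control, the objective in (P2) is jointly convex in $(\zeta,y)$. Hence so
is $\Psi_\zeta(0,y)$. Suppose that equality holds at the midpoint of $(\zeta_1,y_1)$
and $(\zeta_2,y_2)$. Use the optimal control $M$ of the midpoint at both ends. As
$\Psi(Q,\cdot)$ is strictly convex,
\begin{align*}
  y_1-y_2+\int_0^Q(\zeta_1-\zeta_2)M_r\,\md r=0\quad\text{a.s.}
\end{align*}
The left side has variance
$\int_0^Q\big(\int_r^Q(\zeta_1-\zeta_2)\big)^2\,\E\{v(r,V_r)^2\}\,\md r$. Since $v>0$,
we get $\zeta_1=\zeta_2$ and then $y_1=y_2$. So $\cP$ is strictly convex in
$(\zeta,h,a)$.

By compactness and (P1), the minimizer exists, is unique, and is continuous in $(h,a)$.
Moreover $P$ is strictly convex and $C^1$, with gradient $(\E\{X_0M_0\},\E\{M_0\})$.
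The index $0$ may be replaced by $r$, because $M$ is a martingale given $X_0$.

By (P3) and Fubini's theorem, every point in the support of $\zeta$ maximizes
$r\mapsto\int_0^r\Gamma$ on $[0,Q]$. As $\Gamma(0)>0>\Gamma(Q)$, such a point is
interior and is a zero of $\Gamma$. This proves \myeqref{eqn:foc}. It also gives
$r/\beta^2=\E\{M_r^2\}\le s$ on the support.

Next, $\frac{\md}{\md r}\Gamma=\E\{v(r,V_r)^2\}-\beta^{-2}$, and this is at most $0$ at
$r_0$ by \myeqref{eqn:foc}. On $[0,r_0]$ we have $\zeta=0$, so $v(r,V_r)$ is a
martingale. Its second moment increases strictly, since $v(r,\cdot)$ is not constant.
Thus $\Gamma$ is strictly convex on $[0,r_0]$ and positive on $[0,r_0)$.

Now let $(h_k,a_k)\to(h,a)$. The minimizers converge weakly, so
$\limsup_kr_{0,k}\le r_0$. By (P1), $\Gamma_k\to\Gamma$ uniformly, so every limit point
of $r_{0,k}$ is a zero of $\Gamma$. Hence $r_{0,k}\to r_0$. \qedsymbol

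\subsection{Proof of Proposition \ref{prop:trap}}\label{subsec:trap}
It is enough to argue along an arbitrary deterministic sequence of signals with
$|x|/n\to\eps$. In this subsection, expectations over the data are over $Z$ alone. Put
$H(\sigma)=n^{-1/2}\sum_{i\le j}Z_{ij}\sigma_i\sigma_j$. Uniformly in $\sigma,\sigma'$,
\begin{align*}
  &\E\{H(\sigma)H(\sigma')\}=\tfrac n2R(\sigma,\sigma')^2+O(1),\\
  &\cH_\beta=\beta H-\tfrac n4\beta^2s(\sigma)^2
  +\tfrac n2\beta\sqrt\lambda\,m(\sigma)^2+O(1).
\end{align*}
Let $\cD=\{(m,s):0\le m\le\eps,\ 0\le s-m\le1-\eps\}$. We use the constrained Parisi
formula. It goes back to Panchenko \cite{Pan18}; see \cite{GJS21,GKKZ25} for the
version with an overlap constraint.

\begin{theorem}[\cite{Pan18,GJS21,GKKZ25}]\label{thm:parisi}
Let $(m,s)$ be interior to $\cD$, and let $S_\theta$ be the set of $\sigma$ with
$|m(\sigma)-m|\le\theta$ and $|s(\sigma)-s|\le\theta$. As $n\to\infty$ and then
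$\theta\to0$, $n^{-1}\log\sum_{S_\theta}e^{\beta H(\sigma)}$ tends in probability to
the infimum of
\begin{align*}
  \E\,\Phi_\mu(0,hX_0+a)-hm-as-\frac{\beta^2}{2}\int_0^st\,\mu([0,t])\,\md t
\end{align*}
over $h,a\in\reals$ and probability measures $\mu$ on $[0,s]$. Here
$\Phi_\mu(s,y)=\log(1+e^y)$ and
$\partial_t\Phi_\mu+\frac{\beta^2}{2}(\Phi_\mu''+\mu([0,t])(\Phi_\mu')^2)=0$.
\end{theorem}

\emph{Step 1: the free energy at a given overlap.} Substitute $r=\beta^2t$, and replace
$a$ by $a-\beta^2s/2$. The infimum becomes $\beta^2s^2/4+g(m,s)$, where $g$ is the
infimum of $\cP(\zeta,h,a)-hm-as$ over $h$, $a$ and $\zeta$ supported in $[0,\beta^2s]$.

The restriction on the support can be dropped. Indeed, $P$ differs by a bounded amount
from the support function $\E(hX_0+a)_+$ of $\cD$. So each interior $(m,s)$ equals
$\nabla P(h,a)$ for some $(h,a)$, and by Lemma \ref{lem:min} the minimizer there is
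supported in $[0,\beta^2s]$. Consequently
\begin{align*}
  g(m,s)=\inf_{h,a}\{P(h,a)-hm-as\}.
\end{align*}
This formula extends $g$ to a continuous concave function on $\cD$.

For type (I) put $\oP(h)=P(h,a)$ and $G_\beta(m)=\max_s\{g(m,s)+as\}$. For type (II)
put $\oP(h)=\min_a\{P(h,a)-as\}$ and $G_\beta(m)=g(m,s)$. In both cases, convex duality
gives
\begin{align}
  G_\beta(m)=\inf_h\{\oP(h)-hm\}\label{eqn:G}
\end{align}
on the interval $I$ of feasible overlaps. The function $\oP$ is strictly convex with
derivative $m(h)$. So $h\mapsto m(h)$ is an increasing bijection from $\reals$ onto the
interior of $I$, and $G_\beta'(m(h))=-h$. The Franz--Parisi potential of $\pi$ is
\begin{align*}
  \phi(m)=G_\beta(m)+\tfrac12\beta\sqrt\lambda\,m^2 .
\end{align*}
For every nondegenerate interval $J\subseteq I$ we claim that
\begin{align}
  \frac1n\log\sum_{\sigma:\,m(\sigma)\in J}w(\sigma)\to\sup_J\phi .\label{eqn:ld}
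\end{align}
To see this, work on the event $\norm{Z}_{\rm op}\le3\sqrt n$, whose probability tends
to one. Changing $\theta n$ coordinates then changes $\cH_\beta$ by $O(\sqrt\theta\,n)$.
Also, a Hamming ball of radius $\theta n$ has $e^{O(\theta\log(1/\theta))n}$ points.
Hence the normalized free energies at given $(m(\sigma),s(\sigma))$ are asymptotically
equicontinuous on $\cD$. Theorem \ref{thm:parisi} therefore holds uniformly for these
slices, and \myeqref{eqn:ld} follows in probability. The same argument lets $J$ extend
past an endpoint of $I$. The left side is $O(1+\norm{Z}_{\rm op}/\sqrt n)$, so its mean
converges too. All of this holds for any value of the coefficient of $m^2$.

\emph{Step 2: the bottleneck.} Take $m_*=m(h_*)$. We have
\begin{align*}
  \phi'(m(h))=\beta\sqrt\lambda\,m(h)-h .
\end{align*}
This is positive for $h\le0$ and negative at $h_*$. So all maximizers of $\phi$ on
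$\{m\le m_*\}$ lie in the open interval $(m(0),m_*)$. Let
$\cB=\{\sigma: m_*-\theta<m(\sigma)\le m_*\}$ with $\theta$ small. By
\myeqref{eqn:ld} there is a $c>0$ such that, with high probability,
$\pi(\cB\,|\,\cT)\le e^{-2cn}$.

Consider the \emph{restricted} chain, which rejects all moves out of $\cT$. It is
reversible for $\pi(\,\cdot\,|\cT)$, and we start it from this law. It can be coupled to
agree with the sampler until it visits $\cB$. By stationarity and a union bound, a visit
within $e^{cn}$ steps has probability $o(1)$. This proves the first requirement of
Definition \ref{def:trap}.

\emph{Step 3: the error.} Write $\<\,\cdot\,\>_\cT$ for the average over independent
samples from $\pi(\,\cdot\,|\cT)$. For the restricted chain, the mean of $\hX$ given $Z$
is $b\<\sigma\sigma^\sT\>_\cT$. The entries of $\hX$ are bounded, so the coupling and
Jensen's inequality give
\begin{align}
  \mse(\hX,\lambda)\ge\eps^2-\E\<2b\,m^2-b^2R^2\>_\cT-o(1).\label{eqn:jensen}
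\end{align}
We bound the expectation by perturbing the model. For $t\ge0$ let
$\beta_t=\beta+tb^2/\beta$, and put
\begin{align*}
  \Delta_t(\sigma)&=(\beta_t-\beta)H-\tfrac n4(\beta_t^2-\beta^2)s(\sigma)^2
  +nbt\,m(\sigma)^2,\\
  f_n(t)&=\frac1n\E\log\sum_{\sigma\in\cT}w(\sigma)e^{\Delta_t(\sigma)} .
\end{align*}
Gaussian integration by parts gives
\begin{align*}
  f_n'(0)=\tfrac12\E\<2b\,m^2-b^2R^2\>_\cT+O(1/n).
\end{align*}
Since $s(\sigma)\le1$, the function $f_n(t)+\beta_t^2/4$ is convex. Thus
\begin{align}
  f_n'(0)\le\frac{f_n(t)-f_n(0)}{t}+O(t).\label{eqn:secant}
\end{align}
By Step 1, $f_n(t)$ converges to
\begin{align*}
  f(t)=\max_{m\le m_*}\Big\{G_{\beta_t}(m)
  +\tfrac12\beta\sqrt\lambda\,m^2+bt\,m^2\Big\}.
\end{align*}
Let $m_t$ attain this maximum.

A measure $\zeta$ that is admissible at $\beta$ is admissible at $\beta_t$, and only the
factor $1/(4\beta^2)$ in $\cP$ changes. So $G_{\beta_t}\le G_\beta$ and
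$f(t)\le\phi(m_t)+bt$. On the other hand, \myeqref{eqn:secant} gives
$f(t)\ge f(0)-O(t)$. Hence, as $t\to0$, $m_t$ approaches the set of maximizers of
$\phi$ on $\{m\le m_*\}$. For small $t$ we can therefore write $m_t=m(h_t)$ with
$h_t\in(0,h_*)$. Put $q_t=q(h_t)$.

In \myeqref{eqn:G} for $G_{\beta_t}(m_t)$, use the triple $(\zeta,h_t,a(h_t))$ that is
optimal at $\beta$. Since $\int r^2\zeta(\md r)\ge\beta^4q_t^2$,
\begin{align*}
  G_{\beta_t}(m_t)&\le G_\beta(m_t)-\tfrac14(\beta^{-2}-\beta_t^{-2})\beta^4q_t^2\\
  &=G_\beta(m_t)-\tfrac12tb^2q_t^2+O(t^2).
\end{align*}
It follows that
\begin{align*}
  \frac{f(t)-f(0)}{t}\le b\,m_t^2-\frac{b^2q_t^2}{2}+O(t)\le\frac{\rho^2}{2}+O(t),
\end{align*}
where the last step maximizes over $b$. Let $n\to\infty$ and then $t\to0$ in
\myeqref{eqn:secant}. We obtain
\begin{align}
  \limsup_{n\to\infty}\E\<2b\,m^2-b^2R^2\>_\cT\le\rho^2.\label{eqn:overlap}
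\end{align}
Together with \myeqref{eqn:jensen}, this completes the proof. \qedsymbol

\subsection{Proof of Proposition \ref{prop:gap}}\label{subsec:gap}
We need a structural property of \myeqref{eqn:pde}. For $z\in(0,1)$, let $D(r,z)$ be
the slope of $u(r,\cdot)$ at height $z$. That is,
\begin{align*}
  D(r,u(r,y))=v(r,y),\quad\text{so that}\quad\md M_r=D(r,M_r)\,\md B_r .
\end{align*}

\begin{lemma}\label{lem:steep}
For every $\zeta$, the function $v(r,\cdot)$ is log-concave, and $D(r,z)$ is
nondecreasing in $r$.
\end{lemma}
\begin{proof}
By (P1) we may assume that $\zeta$ is a step function. Put
$\cL=\partial_r+\frac12\partial_y^2+\zeta u\,\partial_y$. On each interval where $\zeta$
is constant, differentiating \myeqref{eqn:pde} gives
\begin{align*}
  &\cL u=0,\qquad\cL v=-\zeta v^2,\qquad\cL v'=-3\zeta vv',\\
  &\cL v''=-4\zeta vv''-3\zeta(v')^2.
\end{align*}
At time $Q$ we have $v=u(1-u)\asymp e^{-|y|}$ and $|v'|,|v''|=O(e^{-|y|})$. The drift
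$\zeta u$ and the function $v$ are bounded. So the Feynman--Kac formula, applied to the
last three equations in turn, extends these estimates to all $r\in[0,Q]$. Hence
$\ell=\log v$ has bounded derivatives $\ell'$ and $\ell''$.

Define $K=\ell''+2\zeta v$. From $\cL\ell=-\frac12(\ell')^2-\zeta v$ we compute
\begin{align*}
  \cL\ell''=-(\ell'')^2-\ell'\ell'''-\zeta v''-\zeta v'\ell'-2\zeta v\ell''.
\end{align*}
Now use $v'=v\ell'$ and $v''=v\ell''+v'\ell'$ to get
\begin{align*}
  \cL K+\ell'K'&=-(\ell'')^2-3\zeta v\ell''-2\zeta^2v^2\\
  &=-(\ell''+\zeta v)\,K .
\end{align*}
This is a linear backward parabolic equation for the bounded function $K$, with bounded
coefficients. By the Feynman--Kac formula, it propagates the inequality $K\le0$ backward
in time. At time $Q$ we have $\ell''=-2v$, so $K=-2(1-\zeta)v\le0$. When we cross a jump
of $\zeta$ backward in time, $\zeta$ decreases, and so does $K$. Thus $K\le0$
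everywhere. In particular $\ell''\le0$.

Finally, $\partial_zD=\ell'$ at $z=u(r,y)$, and therefore
\begin{align*}
  \partial_rD=\partial_rv-\ell'\,\partial_ru
  =-\tfrac12v\ell''-\zeta v^2=-\tfrac12vK\ge0.
\end{align*}
This proves the second claim.
\end{proof}

We turn to the proposition. Write $V_{r_0}=a+\sqrt{r_0}\,W$, where
$W=\sqrt\gamma X_0+N$. Define
\begin{align*}
  U(y)=u(r_0,a+\sqrt{r_0}\,y),\qquad\eta(y)=\E\{X_0\,|\,W=y\}.
\end{align*}
By Lemma \ref{lem:min},
\begin{align*}
  m=\E\{\eta(W)U(W)\},\qquad q=\E\{U(W)^2\}.
\end{align*}
Since $\E\{\eta(W)^2\}=\sF(\gamma)$, the first claim is the Cauchy--Schwarz inequality.

Suppose that the second claim fails. Then there are parameters $(\beta_k,h_k,a_k)$ with
$\gamma=\gamma_*$ and $m_k^2/q_k\to\sF(\gamma_*)$. These parameters may be unbounded.
The law of $W$ and the function $\eta$ do not depend on $k$, and
$\eta'=\sqrt{\gamma_*}\,\eta(1-\eta)$.

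\emph{Step 1: the denoiser becomes Bayes.} Put $c_k=(q_k/\sF(\gamma_*))^{1/2}$. Near
equality in Cauchy--Schwarz means that $U_k/c_k\to\eta$ in $L^2$ of the law of $W$. The
convergence is also pointwise, because the $U_k$ are monotone and $\eta$ is continuous.

By Lemma \ref{lem:steep}, $U_k$ is the distribution function of a log-concave density.
So the numbers
\begin{align*}
  e_k(j)=\big(U_k(j+1)-U_k(j)\big)/c_k,\qquad j\in\mathbb Z,
\end{align*}
form a log-concave sequence with sum $1/c_k$. They converge to $\eta(j+1)-\eta(j)$,
which is positive and vanishes as $j\to\pm\infty$. Hence for large $k$ some fixed ratio
of consecutive terms is bounded below one in each direction. By log-concavity the tails
of $e_k$ then decay geometrically, uniformly in $k$. Dominated convergence gives
$c_k\to1$.

It follows that $q_k\to\sF(\gamma_*)$ and that $U_k\to\eta$ uniformly. Log-concave
densities that converge weakly to a continuous density converge uniformly
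\cite[Proposition 2]{CS10}. So $U_k'\to\eta'$ uniformly as well. Define $d_k$ by
$d_k(U_k(y))=U_k'(y)$, so that $d_k=\sqrt{r_0}\,D(r_0,\cdot)$. We conclude that
\begin{align}
  \theta_k\equiv\sup_{0<z<1}\big|d_k(z)^2-\gamma_*z^2(1-z)^2\big|\to0.\label{eqn:dk}
\end{align}

\emph{Step 2: comparison with the Bayes filter.} For $0\le t\le1/q_k-1$, let
$\tM_t=M_{r_0(1+t)}$. This martingale starts from $U_k(W)$. By Lemma \ref{lem:steep},
its quadratic variation grows at the rate
\begin{align}
  r_0\,D\big(r_0(1+t),\tM_t\big)^2\ge d_k(\tM_t)^2.\label{eqn:qv}
\end{align}

Let $\psi(t,z)$ be the second moment of the posterior mean of a $\Ber(z)$ variable
observed at signal-to-noise ratio $\gamma_*t$. If $p_j$ is the density of
$\normal(j\sqrt{\gamma_*t},1)$ and $p=zp_1+(1-z)p_0$, then $\psi=\int z^2p_1^2/p$. Using
$p\ge\min(p_0,p_1)$, we find
\begin{align*}
  0\le\partial_z^2\psi=\int\frac{2p_0^2p_1^2}{p^3}\le4e^{\gamma_*t}.
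\end{align*}
As a function of $t$, the posterior mean is a driftless diffusion with coefficient
$\sqrt{\gamma_*}\,z(1-z)$. Therefore
\begin{align*}
  \partial_t\psi=\tfrac12\gamma_*z^2(1-z)^2\,\partial_z^2\psi,\qquad\psi(0,z)=z^2.
\end{align*}
Apply It\^o's formula to $\psi(t-t',\tM_{t'})$ for $t'\in[0,t]$. By Eqs.\
\eqref{eqn:dk} and \eqref{eqn:qv},
\begin{align*}
  \E\{\tM_t^2\}\ge\E\{\psi(t,U_k(W))\}-2te^{\gamma_*t}\theta_k .
\end{align*}
Signal-to-noise ratios of independent Gaussian observations add, so
$\E\{\psi(t,\eta(W))\}=\sF(\gamma_*(1+t))$. Hence, for $t<1/\sF(\gamma_*)-1$,
\begin{align}
  \liminf_{k\to\infty}\E\{\tM_t^2\}\ge\sF(\gamma_*(1+t)).\label{eqn:filter}
\end{align}

\emph{Step 3: the contradiction.} In the rescaled time, \myeqref{eqn:foc} reads
\begin{align*}
  \int_0^t\big(\E\{\tM_{t'}^2\}-q_k(1+t')\big)\,\md t'\le0 .
\end{align*}
Recall that $q_k\to\sF(\gamma_*)=\gamma_*/\lambda_*$. Fatou's lemma and
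\myeqref{eqn:filter} give
\begin{align*}
  \int_0^t\Big(\sF(\gamma_*(1+t'))-\frac{\gamma_*(1+t')}{\lambda_*}\Big)\,\md t'\le0 .
\end{align*}
For small $t>0$ this contradicts \myeqref{eqn:spinodal}. \qedsymbol

\subsection{Proof of Theorem \ref{thm:intro}}
Let $\pi$ be the posterior and $\lambda\in(\lambda_*,\lambda_*+\delta)$. The statement
about the error follows from Theorem \ref{thm:main} and \myeqref{eqn:amp}. For the
mixing time, it suffices to show that $\pi(\cT)\to0$ in probability, since the chain
stays in $\cT$ for $e^{cn}$ steps.

Let $\gamma>\gamma^+$ solve \myeqref{eqn:fixedpt}. Under the posterior, both $m(\sigma)$
and $R(\sigma,\sigma')$ converge in probability to $\sF(\gamma)$ \cite{LM19}. If
$\sF(\gamma)<m_*$, then $\pi(\cT)\to1$. In that case \myeqref{eqn:overlap} with $b=1$
would give $\sF(\gamma)\le\sF(\gamma_*)$, which is false. So $\sF(\gamma)\ge m_*$, and
$\pi(\cT\setminus\cB)\to0$. We also have $\pi(\cB)\le e^{-2cn}$ with high probability.
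Thus $\pi(\cT)\to0$. \qedsymbol

\section{Proof of Theorem \ref{thm:sparse}}\label{sec:sparse}
Here $\beta^2=\lambda$ and $a=\log(\eps/(1-\eps))<0$. Put $L=\log\lambda$. We apply
Proposition \ref{prop:trap} with $h_*=1$.

Lemma \ref{lem:steep} gives $D(0,z)\le D(Q,z)=z(1-z)$. So $u'\le u$ at time $0$, and
$u(0,a+h)\le e\,u(0,a)$ for $h\in[0,1]$. Let $s(h)=\partial_aP(h,a)$. By Lemma
\ref{lem:min}, $s(h)\ge u(0,a)$, and
\begin{align}
  m(h)=\eps\,u(0,a+h)\le e\eps\,s(h).\label{eqn:msmall}
\end{align}
Also $q(h)=\E\{M_{r_0}^2\}\ge s(h)^2$. Hence $\rho\le e^2\eps^2$ and
$\rho^2\le55\eps^4$.

We next show that $s(1)\le65L/\lambda$. Put $r=12L+4$. If $r>\lambda$ the bound is
trivial, since $s(1)\le1$. Otherwise take $\zeta$ to be the point mass at $r$. Using
$\log(1+e^y)\le e^{y/2}$ and $a<0$, we get
\begin{align*}
  P(1,a+L)&\le\E\big\{e^{(1+L-r/2+\sqrt rN)/2}\big\}+\frac{r^2}{4\lambda}\\
  &=\frac{1+(6L+2)^2}{\lambda}\le\frac{65L^2}{\lambda}.
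\end{align*}
As $P$ is convex and nonnegative, $L\,s(1)\le P(1,a+L)$, which is the claimed bound.
By \myeqref{eqn:msmall},
\begin{align*}
  \beta\sqrt\lambda\,m(1)=\lambda\,m(1)\le65e\,\eps L<1 .
\end{align*}
Proposition \ref{prop:trap} now provides the trap.

For AMP, let $\gamma>0$ be the smallest solution of \myeqref{eqn:fixedpt}, and put
$\nu=\eps(1-\eps)$. Comparison with the best linear estimator gives
$\Smmse(X_0,\gamma)\le\nu/(1+\gamma\nu)$. Hence
$\sF(\gamma)\ge\gamma\nu^2/(1+\gamma\nu)$, and \myeqref{eqn:fixedpt} forces
$1+\gamma\nu\ge\lambda\nu^2$. The limiting error of AMP is therefore
\begin{align*}
  \eps^2-\sF(\gamma)^2\le2\eps\,\Smmse(X_0,\gamma)
  \le\frac{2\eps}{\lambda\nu}\le\frac3\lambda ,
\end{align*}
as claimed. \qedsymbol

\end{document}
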